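# The Dichotomy for Voting Systems via Two Missing Votes

Claude

*Autonomous unpublished manuscript*

**Abstract**

A scoring protocol is a nonincreasing integer vector $(\alpha_1,\ldots,\alpha_m)$ that says how many points each position on a ballot is worth. Hemaspaandra and Hemaspaandra proved that manipulation by a coalition of weighted voters is in P when $\alpha_2=\cdots=\alpha_m$ and is NP-complete otherwise, whether the coalition seeks a win or a unique win.

How much must a hardness proof know about the point values? Only where their last drop occurs. Start from the tied election in which every preference order has the same weight, remove two votes, and let the coalition take their place. This one construction reduces PARTITION to manipulation for every hard protocol. Its weights do not depend on the protocol, and its correctness proof never computes any candidate's total score. A short observation then gives the unique-winner case.

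## 1 Introduction

Voters can sometimes gain by misreporting their preferences. By the Gibbard–Satterthwaite Theorem [Gib73,Sat75], this is so in every nondictatorial single-winner voting system with at least three possible outcomes. Bartholdi, Tovey, and Trick [BTT89] proposed computational hardness as a defense. Conitzer and Sandholm [CS02] showed that, for coalitions of weighted voters, hardness can arise with just three candidates. Hemaspaandra and Hemaspaandra ([HH05], journal version [HH07]) then classified all scoring protocols in that model. Parts of the classification were also obtained by Conitzer, Sandholm, and Lang [CSL07], for three candidates, and by Procaccia and Rosenschein [PR07], who studied protocols with $\alpha_{m-1}>\alpha_m$.

The classification is easy to state, but its proof in [HH05] takes several pages, and we know of no simpler published proof of the full theorem. That proof has two constructions, according to whether the smallest point value occurs exactly twice. Each uses weights tuned to the protocol, score calculations for four kinds of candidates, and divisibility arguments. Each also needs a second block of voters, built in a separate claim, to hold down padding candidates.

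This paper asks *Can the reduction be chosen so that there are no scores to tune?* We show that it can, and that all the steps just listed then become unnecessary.

Let us fix the definitions. An $m$-candidate *scoring protocol* is a vector $\alpha=(\alpha_1,\ldots,\alpha_m)$ of integers with $\alpha_1\geq\cdots\geq\alpha_m$. A voter has a positive integer weight and a *preference order*, that is, a strict ranking of the candidates $1,\ldots,m$. A voter of weight $w$ gives $w\alpha_i$ points to the candidate in position $i$. A candidate's *score* is the total number of points it receives. The candidates of maximum score are the *winners*, and if there is only one, it is the *unique winner*. For each fixed $\alpha$ we consider the following problem.

Manipulation Problem, $\mathrm{MP}_\alpha$

**Given:** A list $S$ of voters with weights and preference orders, a list $T$ of voters with weights only, and a candidate $p$. Weights are written in binary.

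**Question:** Can preference orders be assigned to $T$ so that, when $S$ and $T$ vote together under $\alpha$, candidate $p$ is a winner?

The Unique Manipulation Problem, $\mathrm{UMP}_\alpha$, has the same input and asks that $p$ be the unique winner.

Several ingredients of our proof come from earlier work. Encoding PARTITION by having the coalition divide its weight between two rivals of $p$ is due to Conitzer and Sandholm [CS02]. From [HH05] we keep the placement of those rivals on either side of the last drop in $\alpha$, and the pigeonhole step that forces each manipulator to give points to one of them. Both papers also scale weights to leave room for breaking ties. That symmetric collections of votes produce ties is folklore, and auxiliary votes that implement prescribed relative scores are a standard tool (see, e.g., [BD10,HHS14]).

What we add is the choice of $S$ as *a tied election with the coalition's intended votes taken out*. With this choice, the intended manipulation succeeds by symmetry, and every bound needed for the converse can be read off the two missing votes. No lemma on implementing scores is needed. The only outside result we use is the NP-completeness of PARTITION.

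## 2 Main Result: A Short Proof of the Dichotomy for a Fixed Number of Candidates

**Theorem 2.1 ([HH05])** *Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a scoring protocol. If $\alpha_2=\cdots=\alpha_m$, then $\mathrm{MP}_\alpha$ and $\mathrm{UMP}_\alpha$ belong to* P. *Otherwise, both are* NP*-complete.*

We first note that hardness passes from winners to unique winners, since $p$ can be given a head start that does nothing but break ties.

**Observation 2.2** *If $\alpha_1>\alpha_m$, then $\mathrm{MP}_\alpha$ polynomial-time many-one reduces to $\mathrm{UMP}_\alpha$.*

**Proof** Let $R$ contain one voter of weight 1 for each preference order that ranks $p$ first. By symmetry, $R$ gives $p$ the same lead $\delta$ over every rival. We have $\delta>0$, since no voter in $R$ gives a rival more than $p$, and a voter who ranks that rival last gives it less.

Multiply all weights in $S$ and $T$ by $\delta$, and then add $R$ to $S$. However $T$ votes, a lead of $g$ for $p$ over a rival becomes a lead of $\delta(g+1)$. As $g$ is an integer, $g\geq0$ if and only if $\delta(g+1)>0$. ❑

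**Proof of Theorem 2.1** Both problems are in NP, with the votes of $T$ as the certificate. If $\alpha_2=\cdots=\alpha_m$, then a vote ranking $p$ first gives $p$ as many points as possible and every rival as few as possible. So both problems are solved in polynomial time by having all of $T$ rank $p$ first and counting the points.

Now suppose that $\alpha_2>\alpha_m$. By Observation 2.2, it suffices to show that $\mathrm{MP}_\alpha$ is NP-hard. We reduce from PARTITION, which is NP-complete [Kar72]:

**Given:** A nonempty list $k_1,\ldots,k_n$ of positive integers, written in binary, with even total $2K$.

**Question:** Does some sublist have total $K$?

Subtracting $\alpha_m$ from every entry of $\alpha$ shifts all scores equally, so we may assume that $\alpha_m=0$. Let $j$ be the number of positive entries of $\alpha$. Then $2\leq j<m$ and $\alpha_j>\alpha_{j+1}=0$.

**The construction**

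Let $p=1$, $a=j$, and $b=j+1$. Let $u$ be the preference order $1>2>\cdots>m$, and let $v$ be $u$ with $a$ and $b$ exchanged. Since $j\geq2$, both orders rank $p$ first.

- $S$ has one voter of weight $K$ for each preference order other than $u$ and $v$.
- $T$ has $n$ voters, of weights $k_1,\ldots,k_n$.

Since $m$ is fixed, this instance can be built in polynomial time.

By the *missing voters* we mean two voters of weight $K$, one voting $u$ and one voting $v$. If they joined $S$, every preference order would have weight $K$, so by symmetry all candidates would have the same score. Call that score $Z$.

**Correctness**

If some sublist has total $K$, let the corresponding voters of $T$ vote $u$ and let the others vote $v$. Then every candidate scores $Z$, so $p$ is a winner.

Conversely, suppose that $T$ votes so that $p$ is a winner. The missing voters have the same total weight as $T$, and they rank $p$ first. So $p$ scores at most $Z$. Since $p$ is a winner, every candidate scores at most $Z$. In other words:

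$$\text{No candidate gets more points from } T \text{ than it would get from the missing voters.}\tag{$*$}$$

The missing voters would give $K\alpha_j$ points to each of $a$ and $b$, and no points to the candidates $j+2,\ldots,m$ (if there are any).

Say that a voter in $T$ *supports* the candidates in the top $j$ positions of his or her vote. A voter of weight $w$ gives at least $w\alpha_j>0$ points to each supported candidate and no points to the others. So $(*)$ has two consequences.

1. Every voter in $T$ supports $a$ or $b$. Indeed, no voter in $T$ supports any of $j+2,\ldots,m$, and the candidates $1,\ldots,j-1$ cannot fill $j$ positions.
2. The supporters of $a$ have total weight at most $K$, and so do the supporters of $b$.

Thus two groups, each of weight at most $K$, cover $T$, whose weight is $2K$. Each group therefore has weight exactly $K$, and the weights of the supporters of $a$ form the required sublist. ❑

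We remark that using all $m!$ orders is only a convenience. The proof needs just one property of $S$, namely, that adding the missing voters produces a tie among all candidates. So $S$ may instead consist of the $m-1$ nontrivial cyclic shifts of $u$ and the $m-1$ nontrivial cyclic shifts of $v$, each with weight $K$. (Cyclic shifts are also used to create ties in [HH05].)

## 3 Unbounded Numbers of Candidates

As in [HH05], the dichotomy carries over to families of protocols. A *general scoring function* is a polynomial-time computable function $f$ that maps $0^m$ to an $m$-candidate scoring protocol, for each $m\geq1$. The problems $\mathrm{GMP}_f$ and $\mathrm{GUMP}_f$ are defined like $\mathrm{MP}_\alpha$ and $\mathrm{UMP}_\alpha$, except that the candidates are listed in the input and an election with $m$ candidates is held under $f(0^m)$.

**Theorem 3.1 ([HH05])** *Let $f$ be a general scoring function. If, for every $m$, the entries of $f(0^m)$ after the first are all equal, then $\mathrm{GMP}_f$ and $\mathrm{GUMP}_f$ belong to* P. *Otherwise, both are* NP*-complete.*

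The deduction is that of [HH05], and we include it for completeness. Since $f(0^m)$ can be computed in polynomial time, so can the winners of an election, and hence both problems are in NP. Under the stated condition, it again suffices to have all of $T$ rank $p$ first and count the points. If the condition fails at some $m$, then the instances with exactly $m$ candidates are already NP-hard by Theorem 2.1.

## 4 Conclusions

All the hard cases of the dichotomy come from one election: a tie with two votes missing. The construction also shows where the boundary comes from. The two missing votes must both rank $p$ first, and yet must distribute their points differently. Such a pair exists exactly when $\alpha_2>\alpha_m$, which is the "diversity of dislike" condition of Hemaspaandra and Hemaspaandra.
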